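# Solution of the crystallographic phase problem in polynomial time for two or more atomic species

Claude

*Autonomous unpublished manuscript*

**Synopsis.** Random structures with at least two atomic species, on any periodic grid, are solved from precise intensities in polynomial time, even when the atoms fill a constant fraction of the grid.

**Abstract.** A deterministic algorithm is described for determining a periodic structure on a grid of $M$ points from its diffraction intensities. The atoms are placed at random and belong to at least two species with known, generic scattering profiles of arbitrary sign. With probability as close to one as desired, the algorithm lists all structures having the given intensities, in time polynomial in $M$. It tolerates arbitrary errors of inverse polynomial size. The number of atoms may be proportional to $M$, whereas earlier polynomial-time guarantees stop at $M^{1/2}$ and earlier algebraic methods must factor large integers. The second species allows this factorization to be replaced by a greatest common divisor.

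## 1. Introduction

Since Sayre (1952), direct methods have rested on the observation that intensities and atomicity together overdetermine a crystal structure. Elser (2003) expressed both constraints as projections on a grid and combined them in the difference map. That algorithm solved structures with several hundred atoms, but came with no bound on the solution time. Elser, Lan & Bendory (2018) later found empirically that the work done by such iterations grows exponentially with $N^2/V$, for $N$ atoms and $V$ effective Fourier samples.

Rigorous algorithms stop at the same scale. The method of Jaganathan, Oymak & Hassibi (2017) for aperiodic signals, which has a periodic variant (Jaganathan & Hassibi, 2012), handles $N=O(M^{1/2-\epsilon})$. Beyond this scale the theory has concerned uniqueness and local stability (Bendory & Edidin, 2020; Zhang & Zhang, 2026). For dense binary sequences with exact data, the fastest method in Elser's (2018) comparison is that of Howgrave-Graham & Szydlo (2004). It begins by factoring an integer of $O(M\log M)$ bits.

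The aim of this work is to prove a polynomial bound at constant density, on every grid, with no unproved hypothesis. We build on two existing ideas. Bendory, Edidin & Gonzalez (2023) showed that, for a generic finite alphabet, the intensities determine the difference multisets of the letters. Section 3.1 is a quantitative version of their observation. Gentry & Szydlo (2002) showed how to recover a cyclotomic integer $F$ from $F\bar F$ and the ideal $(F)$, and obtained that ideal as a common divisor in their attack on a signature scheme. We show that the interference between two species supplies such a common divisor. (Cross-correlations serve a related purpose in the aperiodic problem; see Raz, Dudovich & Nadler, 2013.) Most of the work lies in proving that this succeeds at all but boundedly many reflections, and that the results can be referred to a common origin and hand.

## 2. Constraints and correlations

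### 2.1. Intensity constraints

The grid is $G=\mathbb Z_{m_1}\times\cdots\times\mathbb Z_{m_d}$, with $M=|G|$. Reflections are indexed by the characters $\chi$ of $G$. A density $\rho$ has intensities and Patterson function

$$I(\chi)=\Big|\sum_x\rho(x)\chi(x)\Big|^2,\qquad P(v)=\sum_x\rho(x+v)\rho(x)=\frac1M\sum_\chi I(\chi)\bar\chi(v).$$

If every intensity is known to within $\delta$, then so is every $P(v)$.

### 2.2. Atomicity constraints

There are $s$ species. Species $a$ has a known real profile $(w_{a,u})_{u\in B}$ on a finite block $B\subset\mathbb Z^d$ containing $0$. Point atoms have $B=\{0\}$, and the atomic supports of Elser (2003) have $B=\{-1,0,1\}^3$. An *arrangement* $X=(X_1,\dots,X_s)$ consists of arrays $X_a:G\to\{0,1\}$ with disjoint supports. Its density is

$$\rho(x)=\sum_{a,u}w_{a,u}X_a(x-u).$$

Call $w$ *separating*, with exponent $\tau$, if

$$|Q(w)|\ge H^{-\tau}\tag{1}$$

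for every $H\ge2$ and every nonzero integer quadratic form $Q$ with coefficients at most $H$ in magnitude.

Almost every $w$ is separating. Along some direction $e_i$ or $e_i+e_j$, the form $Q$ is a quadratic with nonzero integer leading coefficient. Hence $\{|Q|<\delta\}$ has measure $O(\sqrt\delta)$ in any bounded box. There are only polynomially many forms for each $H$, so the Borel–Cantelli lemma gives (1) for large enough $\tau$. Two point species with weights $1$ and $2^{1/3}$ are an explicit example, by Liouville's inequality. We assume that $w$ is available to $O(\log M)$ bits.

In a *random arrangement* each site, independently, is empty with probability $\pi_0$ and holds species $a$ with probability $\pi_a$.

**Theorem.** *Fix $d\ge1$, $s\ge2$, separating profiles $w$ with exponent $\tau$, and $\kappa,\epsilon\in(0,1)$. There are a deterministic algorithm and constants $c,M_0$ with the following property. Let $G$ be any $d$-dimensional grid with $M\ge M_0$, and let $X$ be a random arrangement with*

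$$\pi_0\ge\kappa,\qquad \pi_1,\pi_2\ge M^{\kappa-1}.$$

*With probability at least $1-\epsilon$ over $X$, given any data within $\delta=\frac14(2M)^{-\tau}$ of the intensities of $X$, the algorithm stops after at most $M^c$ bit operations and returns all arrangements that have the same intensities as $X$.*

The list contains $X$ itself, and no method could narrow it further from these data. The proof occupies Sections 3 and 4.

## 3. The algorithm

The algorithm uses integer constants $A$, $k$ and $n_0$, which are fixed in Section 4.1.

### 3.1. Separation of species with imperfect data

Put $C_{ab}(v)=\sum_xX_a(x+v)X_b(x)$. Then

$$P(v)=\sum_{a,u}\sum_{b,u'}w_{a,u}w_{b,u'}\,C_{ab}(v-u+u')=Q_v(w),$$

where $Q_v$ is a quadratic form with integer coefficients in $[0,2M]$. There are polynomially many such forms, and by (1) their values at $w$ differ by at least $4\delta$. Exhaustive search therefore recovers every $Q_v$ exactly. Two arrangements have the same intensities precisely when they have the same forms $Q_v$.

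The coefficient of $w_{a,0}^2$ is $C_{aa}(v)$, and that of $w_{a,0}w_{b,0}$ is $C_{ab}(v)+C_{ba}(v)$. Define the partial structure factors $F_a(\chi)=\sum_xX_a(x)\chi(x)$. Fourier transformation gives, exactly,

$$g_a=F_a\bar F_a,\qquad h_{ab}=F_a\bar F_b+\bar F_aF_b.\tag{2}$$

### 3.2. Common factors and solutions

Let $\chi$ have order $n$. Write $\zeta=e^{2\pi i/n}$ and $\chi(x)=\zeta^{t(x)}$, where $t:G\to\mathbb Z_n$ is a surjective homomorphism. Then $F_a$ lies in $\mathcal O=\mathbb Z[\zeta]$, the ring of integers of $K=\mathbb Q(\zeta)$, which has degree $\varphi(n)$. We write $\operatorname{Nm}$ for the norm of an ideal, $\ell$ for a rational prime, and $\zeta_\ell$ for a primitive $\ell$th root of unity.

Two published results are needed.

* **Generators** (Gentry & Szydlo, 2002; in this form, Lenstra & Silverberg, 2019). Given a fractional ideal $\mathfrak i$ and a totally positive $g$ with $\mathfrak i\bar{\mathfrak i}=(g)$, one can decide whether $\mathfrak i=(\beta)$ for some $\beta$ with $\beta\bar\beta=g$, and find such a $\beta$, in deterministic time polynomial in $n$ and the input length.
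* **Heights** (Amoroso & Dvornicich, 2000). A nonzero element of $K$ that is not a root of unity has absolute logarithmic Weil height at least $(\log5)/12$.

Let $\mathcal T$ be the group of *rotations* $\beta\mapsto\omega\beta$ and *conjugations* $\beta\mapsto\omega\bar\beta$, where $\omega$ is a root of unity in $K$. It has at most $4n$ elements. With $\lambda=1-\zeta$, define the $\mathcal T$-invariant ideal

$$\mathfrak m=\begin{cases}\big((1-\zeta_\ell)\lambda^k\big)&\text{if $n$ is a power of $\ell$,}\\[2pt] \prod_{\ell\mid n}(1-\zeta_\ell)&\text{otherwise.}\end{cases}$$

Call $\chi$ *regular* for $X$ if two conditions hold.

* **(R1)** $F_1\ne0$. The ideal $\mathfrak g=(F_1,F_2)$ has at most $n^{4A}$ divisors. Its norm is less than $5^{\varphi(n)/12}$ and has no prime factor above $M^3$.
* **(R2)** No $T\ne1$ in $\mathcal T$ satisfies both $TF_1\equiv F_1$ and $TF_2\equiv F_2\pmod{\mathfrak m}$.

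**Proposition 1.** *If $\chi$ is regular, the pairs in $\mathcal O^2$ having the given $g_1,g_2,h_{12}$ are exactly $(TF_1,TF_2)$, $T\in\mathcal T$. They can be computed in polynomial time. Moreover, $F_1\bar F_2$ is not real.*

*Proof.* For any such pair $(\beta_1,\beta_2)$, the product $\beta_1\bar\beta_2$ is a root of

$$Z^2-h_{12}Z+g_1g_2.\tag{3}$$

After conjugating the pair if necessary, $\beta_1\bar\beta_2=F_1\bar F_2$. The ratio $\gamma=\beta_1/F_1$ satisfies $\gamma\bar\gamma=1$, and so $\beta_2=\gamma F_2$. All Galois conjugates of $\gamma$ have modulus one. Its denominator ideal divides $\mathfrak g$, because $\gamma\mathfrak g\subset\mathcal O$. Its height is therefore at most $\log\operatorname{Nm}\mathfrak g/\varphi(n)<(\log5)/12$, and $\gamma$ is a root of unity.

If $F_1\bar F_2$ were real, the same argument would give $(\bar F_1,\bar F_2)=\gamma(F_1,F_2)$ with $\gamma$ a root of unity. This contradicts (R2).

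To compute the pairs, find a root $z$ of (3) by polynomial factorization over $K$ (Lenstra, 1983). By symmetry, suppose $z=F_1\bar F_2$. The data then give the ideals

$$(g_1,z)=F_1\bar{\mathfrak g},\qquad (g_1,g_2,z,\bar z)=\mathfrak g\bar{\mathfrak g}.\tag{4}$$

Factor $\mathfrak g\bar{\mathfrak g}$ by trial division of its norm up to $M^3$, followed by factorization of the cyclotomic polynomial $\Phi_n$ modulo the primes found (Berlekamp, 1967). It has at most $n^{8A}$ divisors $\mathfrak a$. For each, form $\mathfrak i=(g_1,z)\mathfrak a^{-1}$, and if $\mathfrak i\bar{\mathfrak i}=(g_1)$, run the generator algorithm. When it returns $\beta_1$, set $\beta_2=\bar z/\bar\beta_1$, and keep the pair if it lies in $\mathcal O^2$.

Every pair kept has the given $g_1,g_2,h_{12}$. The choice $\mathfrak a=\bar{\mathfrak g}$ produces one, since then $\beta_1/F_1$ is a unit. Applying $\mathcal T$ gives all the others. ∎

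### 3.3. The solution process

It remains to choose among at most $4n$ pairs at each reflection. We first guess a small amount of information, and then let integrality force every choice.

Regard integer arrays as elements of the group ring $\mathbb Z[G]$. Let $e_1,\dots,e_d$ be the standard generators of $G$, and let $\mathfrak J=(e_1-1,\dots,e_d-1)$. The *seed* of an arrangement consists of two items for each species:

1. the array folded onto the quotient of $G$ by the multiples of $n_0!$;
2. the class of the array modulo $\mathfrak J^{k+1}$.

The first item has at most $(M+1)^{(n_0!)^d}$ possible values, and it determines $F_a(\chi)$ for every $\chi$ of order at most $n_0$. For the second, note that $M(e_i-1)\equiv e_i^M-1=0\pmod{\mathfrak J^2}$. The class is therefore represented by a polynomial of degree at most $k$ in the $e_i-1$, with coefficients in $\{0,\dots,M\}$. Thus all possible seeds can be listed in polynomial time.

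For each seed, go through the characters of order greater than $n_0$, in increasing order. At $\chi$, test each pair $(\beta_1,\beta_2)$ from Proposition 1 as follows. For $a=1,2$, ask whether some integer array has the given seed, the values already assigned at earlier characters, and the value $\beta_a$ at $\chi$. This is a system of linear equations over $\mathbb Z$, decidable in polynomial time (Kannan & Bachem, 1979). If exactly one pair passes, assign it to $\chi$. Otherwise abandon the seed.

For $a>2$, the equations for $h_{a1}$ and $h_{a2}$ in (2) are linear in $F_a,\bar F_a$. Their determinant is nonzero because $\beta_1\bar\beta_2$ is not real, so they determine $F_a$. Finally, invert the Fourier transform. Output the result if it is an arrangement with the correct forms $Q_v$.

**Proposition 2.** *If every character of order greater than $n_0$ is regular for $X$, this process lists all arrangements with the intensities of $X$, in polynomial time.*

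*Proof.* Only completeness needs proof. Let $X'$ be such an arrangement, with structure factors $F'_a$, and consider the run with its seed. Suppose inductively that all values assigned before $\chi$ are those of $X'$. The pair $(F'_1,F'_2)$ is among the candidates, and it passes.

Let $(\beta_1,\beta_2)$ also pass. Subtract $X'_a$ from the array that witnesses this. The difference lies in $\mathfrak J^{k+1}$ and vanishes at every character of order less than $n$. Its image under $t$ is represented by a polynomial $p\in\mathbb Z[Z]$ that is divisible by $(Z-1)^{k+1}$, vanishes at every nonprimitive $n$th root of unity, and has $p(\zeta)=\beta_a-F'_a$.

For each $\ell\mid n$, the monic polynomial $Z^{n/\ell}-1$ divides $p$, so $1-\zeta_\ell$ divides $p(\zeta)$. These factors are coprime for different $\ell$. The monic least common multiple $(Z^{n/\ell}-1)(Z-1)^k$ also divides $p$. In either case of the definition of $\mathfrak m$, we obtain $\beta_a\equiv F'_a\pmod{\mathfrak m}$.

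Both pairs are $\mathcal T$-images of $(F_1,F_2)$, and $\mathfrak m$ is $\mathcal T$-invariant. By (R2) the pairs are equal. The run therefore reconstructs $X'$. ∎

## 4. Studies of random structures

The Theorem now follows from one probabilistic statement.

**Proposition 3.** *For suitable constants $A,k,n_0,M_0$, with probability at least $1-\epsilon$, every character of order greater than $n_0$ is regular.*

### 4.1. Parameter values

Set

$$A=2d+6,\qquad L=2A,\qquad n_1=\lceil2e^{8L/\kappa}\rceil,\qquad \nu=\tfrac14\kappa^2M^\kappa,\qquad \eta=\exp(-M^{\kappa/2}).$$

Choose $k\ge2d+6$ so large that

$$\sum_{\ell\text{ prime}}(\ell k)^d\,\ell^{1-k}<\epsilon/2.\tag{5}$$

Then take $n_0$ large in terms of these constants, and finally take $M_0$ large. Implied constants below do not depend on $n_0$.

For a character of order $n>n_0$, put $r=\lceil A\log_2n\rceil$. There are at most $n^d$ characters of order $n$. An event of probability $O(n^{-d-2})+M^{O(1)}\eta$ per character therefore has total probability $O(1/n_0)+o(1)$. We call such events *negligible*.

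### 4.2. Structure factors modulo ideals

Let $\mu_n$ be the group of $n$th roots of unity. For an additive character $\psi$ of $\mathcal O/\mathfrak a$, define

$$f(\psi)^2=\frac1n\sum_{h\in\mu_n}|1-\psi(h)|^2.$$

For probabilities $p_i$ and unimodular $z_i$ one has

$$\Big|\sum_i p_iz_i\Big|^2=1-\sum_{i<j}p_ip_j|z_i-z_j|^2.$$

Apply this at each site, and use $1-\pi_1-\pi_2\ge\kappa$. Since $\chi$ takes each value equally often,

$$|\mathbb E\,\psi_1(F_1)\psi_2(F_2)|\le\exp\big(-\nu f(\psi_1)^2-\nu f(\psi_2)^2\big).\tag{6}$$

The first estimate combines the level-set method of Halász (1977) with a sum–product argument of the kind used by Glibichuk & Konyagin (2007).

**Lemma 1.** *Let $n'\mid n$ with $n'\ge n_1$, and let the nonzero ideal $\mathfrak a$ be coprime to $n'$. Then*

$$\frac1{\operatorname{Nm}\mathfrak a}\sum_\psi e^{-\nu f(\psi)^2}\le\frac1{\operatorname{Nm}\mathfrak a}+2M^{-L}.$$

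*Proof.* The characters $\psi$ form an $\mathcal O/\mathfrak a$-module, which we write additively. The function $f$ is subadditive and invariant under $\pm\mu_n$. Differences of distinct elements of $\mu_{n'}$ divide $n'$, so they act invertibly.

Let $S=\{f\le\nu^{-1/4}\}$. Terms outside $S$ contribute at most $e^{-\sqrt\nu}\le M^{-L}$, so we may assume $S\ne\{0\}$. The group $V$ generated by $S$ is a submodule. The elements of $\mathcal O$ on which all of $V$ is trivial form a proper ideal $\mathfrak b\supset\mathfrak a$. Each coset of $\mu_{n'}$ injects into $\mathcal O/\mathfrak b$, so

$$\frac1{|V|}\sum_{\psi\in V}\Big|\frac1n\sum_h\psi(h)\Big|^2=\Pr_{h,h'\in\mu_n}(h-h'\in\mathfrak b)\le\frac1{n'}.$$

When $f(\psi)\le1$, the inner average has modulus at least $1/2$. Hence

$$|\{\psi\in V:f(\psi)\le1\}|\le4|V|/n'<|V|/2.\tag{7}$$

Next let $Y\ni0$ be any $\pm\mu_n$-invariant generating set of $V$. We claim that its sixfold sumset satisfies

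$$|6Y|\ge\tfrac12\min(n'|Y|,|V|).\tag{8}$$

Let $R$ be the set of all $(h_1-h_2)^{-1}(y_1-y_2)$, with $y_i\in Y$ and distinct $h_i\in\mu_{n'}$. There are two cases.

* If $R\ne V$, some $\xi\in R+Y$ lies outside $R$, because $Y$ generates $V$. The elements $y+h\xi$, with $y\in Y$ and $h\in\mu_{n'}$, are then distinct.
* If $R=V$, the number of solutions of $y+h\xi=y'+h'\xi$, averaged over $\xi\in V$, is at most $n'|Y|+n'^2|Y|^2/|V|$. Choose $\xi$ attaining this bound and apply the Cauchy–Schwarz inequality.

In either case $|Y+\mu_{n'}\xi|$ is at least the right side of (8), for some $\xi=(h_1-h_2)^{-1}(y_1-y_2)+y_0$ with $y_0\in Y$. Multiplication by $h_1-h_2$ injects this set into $6Y$, which proves (8).

Let $j=\lfloor\frac14\log_6\nu\rfloor\ge\frac\kappa8\log M$. The sumsets $6^iS$ with $i\le j$ lie in $\{f\le1\}$. By (7) and (8), each is at least $n'/2$ times as large as its predecessor. Thus $|S|\le(2/n')^j|V|\le M^{-L}\operatorname{Nm}\mathfrak a$. ∎

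For such ideals, Fourier inversion and (6) give

$$\Pr(F_1\in\mathfrak a)\le\frac1{\operatorname{Nm}\mathfrak a}+2M^{-L},\qquad \Pr(F_1,F_2\in\mathfrak a)\le\Big(\frac1{\operatorname{Nm}\mathfrak a}+2M^{-L}\Big)^2.\tag{9}$$

The second estimate uses the linear independence argument of Odlyzko (1988).

**Lemma 2.** *Let the ideal $\mathfrak b$ contain a prime $\ell$, and let $\Delta=\dim_{\mathbb F_\ell}\mathcal O/\mathfrak b$.*

*(i) If $\Delta\ge r$, then $\Pr(F_1\in\mathfrak b)\le n^{-A}+\eta$.*

*(ii) If $\Delta>2r$ and $\omega$ is a root of unity in $K$, then $\Pr(F_1-\omega\bar F_1\in\mathfrak b)\le n^{-A}+\eta$.*

*Proof.* Both quantities have the form $\sum_xX_1(x)y_{t(x)}$, with $y_t=\zeta^t$ in (i) and $y_t=\zeta^t-\omega\zeta^{-t}$ in (ii). In $\mathcal O/\mathfrak b$, no nonzero polynomial over $\mathbb F_\ell$ of degree less than $\Delta$ vanishes at $\zeta$.

We claim that a subspace of dimension less than $r$ cannot contain $2r$ consecutive $y_t$. In case (i) this is immediate. In case (ii), the $2r-1$ consecutive pairs $(y_t,y_{t+1})$ would be linearly dependent. There would then be a nonzero $p$ of degree at most $2r-2$ with

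$$p(\zeta)\zeta^t=\omega p(\zeta^{-1})\zeta^{-t}$$

at two consecutive values of $t$. This gives $(\zeta^2-1)p(\zeta)=0$, contrary to $\Delta>2r$. Such a subspace therefore misses $y_{t(x)}$ for at least $M/(2r)$ sites $x$.

Generate $X_1$ by marking each site with probability $\theta=2\min(\pi_1,1-\pi_1)\ge M^{\kappa-1}$. Toss a fair coin at marked sites, and give the other sites the more probable value. The marked set can be coupled to contain $r$ independent random sets of density $\theta/r$. Each of these enlarges a span of dimension less than $r$, except with probability $\exp(-\theta M/2r^2)$.

So, except with probability $\eta$, the marked sites supply $r$ independent vectors. The $2^r$ outcomes of their coins give distinct sums, and $2^{-r}\le n^{-A}$. ∎

**Lemma 3.** *Let $n$ be a power of $\ell$. Let $p_1,\dots,p_i$ be $\mathbb F_\ell$-combinations of the functions $\binom tj$, $0\le j\le k$, such that no nontrivial combination of them is constant. The probability that all the sums $\sum_xX_1(x)p_j(t(x))$ vanish modulo $\ell$ is at most $\ell^{-i}+\eta$.*

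*Proof.* Modulo $\ell$, these functions are periodic, with period the least power $\ell^b>k$. For a nonconstant combination $p$, the mean of $|1-e^{2\pi\mathrm i p(t)/\ell}|^2$ is at least a constant $c_k>0$. For $\ell\le4k^2$ this holds because there are finitely many cases. For $\ell>4k^2$ it follows from Weil's (1948) bound $(k-1)\sqrt\ell$ on the complete exponential sum of $p$. As in (6), every nontrivial Fourier coefficient of the vector of sums is at most $e^{-c_k\nu}\le\eta$. ∎

### 4.3. The size of the common factor

We now establish (R1). Letting $\operatorname{Nm}\mathfrak a\to\infty$ in (9) gives $\Pr(F_1=0)\le2M^{-L}$, which is negligible.

**Large primes.** Condition on $X_1$. A nonzero $F_1$ has norm at most $M^{\varphi(n)}$, and hence at most $\varphi(n)\log_2M$ prime ideal factors. Condition (R1) is Galois invariant, so it suffices to treat one character from each Galois class. This leaves at most $M\log_2M$ prime ideals $\mathfrak p$ in all. We show that each one lying over a prime $\ell>M^3$ contains $F_2$ with conditional probability $O(M^{-1-\kappa/8})$.

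Call a site *free* if $X_1$ vanishes there. By Hoeffding's inequality we may assume, with probability $1-o(1)$, that at least a fraction $\kappa/2$ of all sites is free. We may assume the same within every fibre of every character of order at most $M^{1-\kappa/8}$. The identity used for (6) gives

$$|\mathbb E[\psi(F_2)\mid X_1]|\le\exp\Big(-\frac{\kappa\pi_2}2\sum_{x\text{ free}}|1-\psi(\chi(x))|^2\Big).\tag{10}$$

If $n\le M^{1-\kappa/8}$, this is at most $e^{-\nu f(\psi)^2}$. Lemma 1 then bounds the probability by $M^{-3}+2M^{-L}$.

Suppose instead that $n>M^{1-\kappa/8}$. The elements of $\mu_n$ are distinct modulo $\mathfrak p$, and $\ell>n^2$. Hence some linear form $\Lambda:\mathcal O/\mathfrak p\to\mathbb F_\ell$ is injective on them. For $j\in\mathbb F_\ell$, let $f_*(j)^2$ be the mean of $|1-e^{2\pi\mathrm ij\Lambda(\chi(x))/\ell}|^2$ over the free sites. For these characters, (10) is at most $e^{-\nu f_*(j)^2}$.

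Two random free sites have the same value of $\chi$ with probability at most $2/(\kappa n)$. Parseval's identity therefore gives $|\{f_*\le1\}|\le8\ell/(\kappa n)<\ell$. Put $S=\{f_*\le\nu^{-1/4}\}$ and $b=\lfloor\nu^{1/4}\rfloor$. The $b$-fold sumset of $S$ lies in $\{f_*\le1\}$, so the Cauchy–Davenport theorem gives $b(|S|-1)\le8\ell/(\kappa n)$. Consequently

$$\Pr(\Lambda(F_2)=0\mid X_1)\le\frac1\ell+\frac8{\kappa nb}+e^{-\sqrt\nu}=O(M^{-1-\kappa/8}).$$

With probability $1-o(1)$, then, no $\operatorname{Nm}\mathfrak g$ has a prime factor above $M^3$.

**Small primes.** Write $\mathfrak g=\mathfrak g_0\prod_{\ell\mid n}\mathfrak g_\ell$, where $\mathfrak g_0$ is coprime to $n$ and $\mathfrak g_\ell$ is composed of primes over $\ell$. Let $n_\ell$ be the largest divisor of $n$ coprime to $\ell$. The bound (9) applies to the divisors of $\mathfrak g_0$ with $n'=n$. It applies to those of $\mathfrak g_\ell$ with $n'=n_\ell$, provided $n_\ell\ge n_1$.

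Fix one of these parts. The prime ideals that may occur in it have norm $\equiv1\pmod{n'}$, and at most $n'$ of them share a norm. The sum of $\operatorname{Nm}\mathfrak p^{-3/2}$ over them is thus at most $3/\sqrt{n'}\le1$. By the Euler product, the ideals composed of them satisfy

$$\sum\operatorname{Nm}\mathfrak a^{-3/2}<8.$$

If the part has norm above $n^A$, it has a divisor of one of two kinds. The first is a prime of norm above $n^A$ lying over some $\ell\le M^3$, and there are at most $M^4$ of these. The second has norm in $(n^A,n^{2A}]$, and there are at most $8n^{3A}$ of these. By (9), the probability is at most

$$16n^{-A/2}+8M^{-2L}(M^4+8n^{3A})=O(n^{-d-3}).$$

Summed over the parts, this is negligible.

At most one $\ell$ has $n_\ell<\sqrt n$. If it also has $n_\ell<n_1$, there are fewer than $n_1$ primes $\mathfrak p$ over it, each with ramification index at least $n/(2n_1)\ge r$. Lemma 2(i) with $\mathfrak b=\mathfrak p^r$ shows that, outside a negligible event, each occurs in $\mathfrak g$ fewer than $r$ times. Then $\mathfrak g_\ell$ has norm at most $n^{rn_1}$ and at most $r^{n_1}\le n$ divisors.

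There are at most $\log_2n$ primes $\ell\mid n$, so

$$\log\operatorname{Nm}\mathfrak g=O(\log^2n)<\varphi(n)(\log5)/12.$$

Finally we count divisors. The part $\mathfrak g_0$, and the part with $n_\ell<\sqrt n$ if there is one, have at most $n^A$ divisors each. Every other part has fewer than $2A$ prime factors, and so at most $4^A$ divisors. The total is at most $n^{2A}4^{A\log_2n}=n^{4A}$. This proves (R1).

### 4.4. Origin and hand

It remains to establish (R2).

**Composite $n$.** Let $\ell$ be the least prime factor of $n$, and let $\mathfrak b=(1-\zeta_\ell)\supset\mathfrak m$. Then $\Delta=\varphi(n)/(\ell-1)\ge\varphi(n)/\sqrt n>2r$. By Lemma 2(ii), it is a negligible event that some conjugation fixes $F_1$ modulo $\mathfrak b$.

Next suppose $(1-\omega)F_1\in\mathfrak b$ with $\omega^\ell\ne1$. If the order of $\omega$ is not a power of $\ell$, then $1-\omega$ is invertible modulo $\mathfrak b$, and $F_1\in\mathfrak b$. If the order is $\ell^i$ with $i\ge2$, then $F_1\in(1-\omega)^{-1}\mathfrak b$, an ideal whose quotient has dimension $\Delta(1-\ell^{1-i})\ge\Delta/2$. Both events are negligible by Lemma 2(i). Only rotations of order $\ell$ remain.

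**Rotations of order $\ell$, when $n$ has another prime factor $q$.** Here $1-\omega$ is invertible modulo $q$, so a failure of (R2) implies $F_1,F_2\in(1-\zeta_q)$. This is negligible by Lemma 2(i), unless $\varphi(n)/(q-1)<r$.

In that case $m=n/q$ satisfies $m\le2\varphi(m)^2\le2r^2$. Thus $q>\sqrt{n_0}$ and $m=O(\log^2q)$. Since $\Phi_m$ divides $\Phi_n$ modulo $q$, there is a ring homomorphism

$$\mathcal O/(1-\zeta_q)\to\mathbb F_q[Z]/(\Phi_m),\qquad \zeta\mapsto Z.$$

The images of $F_1,F_2$ depend on $\chi$ only through $t\bmod m$. For a given $q$ there are $O(\log^{2d+2}q)$ such homomorphisms $G\to\mathbb Z_m$.

Fix one, and condition on the sites outside its kernel. For both images to vanish, the numbers of atoms of species 1 and 2 in the kernel must have prescribed residues modulo $q$. Applying the argument for (6) to these $M/m$ sites bounds the probability by

$$\Big(\frac1q\sum_{j\bmod q}\exp\big(-\tfrac\nu m|1-e^{2\pi\mathrm ij/q}|^2\big)\Big)^2\le\Big(\frac1q+\sqrt{\frac m\nu}\Big)^2.$$

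The sum over homomorphisms and over primes $q\mid M$ with $q>\sqrt{n_0}$ is $O(n_0^{-1/4})+o(1)$.

**Rotations when $n$ is a power of $\ell$.** For $\omega$ of order $\ell$, the condition $(1-\omega)F_1\in\mathfrak m$ means $F_1\in(\lambda^k)$. When $n=\ell$, the same conclusion holds for every $\omega\ne1$.

We have $\mathcal O/(\lambda^k)=\mathbb F_\ell[y]/(y^k)$ with $y=\zeta-1$, and $\zeta^t=\sum_j\binom tjy^j$. The event therefore requires

$$\sum_xX_1(x)\binom{t(x)}j\equiv0\pmod\ell\qquad(1\le j<k).$$

By Lemma 3 this has probability at most $\ell^{1-k}+\eta$. It depends on $\chi$ only through $t\bmod\ell^b$, where $\ell^b\le\ell k$. There are thus at most $(\ell k)^d$ distinct events for each $\ell$. By (5), their total probability is less than $\epsilon/2+o(1)$.

**Conjugations when $n=\ell$ is prime.** Here $\mathfrak m=(\lambda^{k+1})$ and $\ell>k+1$. Identify $\mathcal O/\mathfrak m$ with $\mathbb F_\ell[y]/(y^{k+1})$ by sending $\zeta$ to the truncated series $e^y$. Writing $\omega=\pm\zeta^{2c}$, we have

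$$\zeta^{-c}(F_1-\omega\bar F_1)=\sum_xX_1(x)\big(e^{(t(x)-c)y}\mp e^{-(t(x)-c)y}\big).$$

If this vanishes, then $\sum_xX_1(x)(t(x)-c)^j=0$ for all odd $j\le k$, or for all even $j\le k$. Lemma 3 bounds the probability by $\ell^{-\lfloor k/2\rfloor}+\eta$. There are $2\ell$ choices of $\omega$, and $k\ge2d+6$, so this event is negligible.

Adding the contributions of Sections 4.3 and 4.4 gives a failure probability of at most $\epsilon/2+O(n_0^{-1/4})+o(1)$. This is less than $\epsilon$ for large $n_0$ and $M$. Proposition 3 follows, and with it the Theorem. ∎

## 5. Conclusions

With two generic species and $O(\log M)$ bits of precision per intensity, the growth of $N^2/M$ is no obstacle to solving the phase problem in polynomial time. The Theorem allows this ratio to be of order $M$, for any side lengths of the grid and either sign of the scattering density. Each partial Patterson function $C_{aa}$, taken alone, is a dense binary problem of the kind previously attacked by factoring. The cross term is what removes that step, through equation (4).

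The result has definite limits. The atoms must lie on the grid, the errors must be polynomially small, and the exponent $c$ is large. We make no claim that the algorithm competes with the difference map on experimental data, and no computations are reported. The Theorem lists all homometric partners of the true structure, but does not assert that only trivial ones exist. Whether polynomial time is possible at constant density for equal point atoms, or for data of fixed relative precision, is not decided here.
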